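# A short proof of the clique-versus-star Ramsey bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conlon, Fox, He, Mubayi, Suk and Verstraëte proved that $2^{c\log^2 n}\le r(K_4^{(3)},S_n^{(3)})\le 2^{c'n^{2/3}\log n}$, and that $r(K_s^{(3)},S_n^{(3)})=2^{\Theta_s(n)}$ for $s\ge5$. We give a short, self-contained proof of the whole theorem. Its hardest part, the superpolynomial lower bound, follows from one explicit labelling of triples and one union bound. The method also connects the problem to Shelah's grid Ramsey problem, which improves $\log^2 n$ to $(\log n)^{5/2}/\sqrt{\log\log n}$.

## 1. Introduction

Write $K_s^{(3)}$ for the complete 3-graph on $s$ vertices. The star $S_n^{(3)}$ has a centre and $n$ leaves, and its edges are the $\binom n2$ triples containing the centre. The Ramsey number $r(K_s^{(3)},S_n^{(3)})$ is the least $N$ such that every red/blue colouring of the triples of an $N$-set contains a red $K_s^{(3)}$ or a blue $S_n^{(3)}$. We write $\log$ for $\log_2$.

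We prove the main theorem of [1] in the following explicit form.

**Theorem 1.** *Let $n\ge3$.*

*(a) If $d=\lfloor\frac15\log n\rfloor\ge4$, then $r(K_4^{(3)},S_n^{(3)})>2^{d^2}$.*

*(b) If $k=\lceil(4n)^{1/3}\rceil^2$, then $r(K_4^{(3)},S_n^{(3)})\le n^{3k}$.*

*(c) If $s\ge5$, then $e^{n/12}<r(K_s^{(3)},S_n^{(3)})\le s^{sn}$.*

For the finitely many $n$ excluded in (a), the trivial bound $r(K_4^{(3)},S_n^{(3)})>n$ suffices after adjusting $c$. So Theorem 1 gives all of [1, Theorem 1.2].

**Previous work.** To my knowledge, the bounds in [1] are the best previously stated, and [1] contains their only proof. The same bounds for the associated grid problem are quoted in [8]. The short quasipolynomial constructions in [3] avoid blue cliques, but not blue stars.

The lower bound for $K_4^{(3)}$ in [1] has two stages. The first builds a random rectangle-free subgraph of a grid, using a random set system, random bipartitions and several coupled random graphs. The second superimposes $\log N$ independent copies, deletes a triple from each red $K_4^{(3)}$ that appears, and controls the effect of these deletions on every star. The upper bounds in [1] invoke theorems of Erdős and Szemerédi [6] and of Fox and He [7].

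**What is new.** The main contribution is the proof of (a). We label triples by elements of a small abelian group so that the labels in every 4-set have nonzero sum. One random step then gives a $K_4^{(3)}$-free 3-graph in which every vertex link is exactly a binomial random graph. This needs no concentration inequality, coupling, layering or deletion. The same random step gives the lower bound in (c).

The upper bounds use known ideas, but we prove them directly, without the theorems of [6] and [7]. Apart from basic algebra, the only outside fact used for Theorem 1 is the Erdős–Szekeres bound for graph Ramsey numbers.

Section 4, which is not needed for Theorem 1, derives the stronger lower bound stated in the abstract.

**Sources of ideas.** Lemma 2 extends the mod 3 colouring used for $K_5^{(3)}$ in [1] by allowing an arbitrary right-hand side. Lemma 3 combines first differences of binary words with a code whose words rarely agree. That combination comes from the grid colouring of Conlon, Fox, Lee and Sudakov [2, Theorem 1.3(ii)], and a related mechanism underlies [1, Lemma 3.1]. We use a Reed–Solomon code where [2] uses a random code. The proof of (b) starts as in [1] and ends with the exchange argument of [6]. The upper bound in (c) is a greedy argument in the style of Erdős and Rado [4].

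## 2. The lower bounds

**Lemma 2.** *Let $V$ be a set of size $N$, let $A$ be a finite abelian group, and let $f:\binom V3\to A$ be any function. Suppose that $n\ge3$ and $n\ge4|A|\ln N$. Then there is $\phi:\binom V2\to A$ such that colouring $uvw$ red when*
$$\phi(uv)+\phi(uw)+\phi(vw)=f(uvw),\tag{1}$$
*and blue otherwise, creates no blue $S_n^{(3)}$.*

*Proof.* Choose the values of $\phi$ independently and uniformly. Fix a centre $u$ and condition on the values at all pairs containing $u$. Each triple $uvw$ is red for exactly one value of $\phi(vw)$. So the triples containing $u$ are red independently, each with probability $1/|A|$. The expected number of blue stars is therefore
$$N\binom{N-1}{n}\Big(1-\frac1{|A|}\Big)^{\binom n2}<N^{n+1}e^{-n(n-1)/(2|A|)}\le N^{3-n}\le1.\qquad\square$$

**Proof of the lower bound in (c).** Apply Lemma 2 with $A=\mathbb Z/3\mathbb Z$, $f\equiv1$ and $N=\lfloor e^{n/12}\rfloor$. Each pair in a 5-set lies in three of its ten triples. Summing (1) over a red $K_5^{(3)}$ would thus give $0=10$ in $\mathbb Z/3\mathbb Z$, which is false. $\square$

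Each pair in a 4-set lies in two of its triples. To exclude a red $K_4^{(3)}$ in the same way, we work in characteristic 2 with the following $f$.

**Lemma 3.** *For every $d\ge4$ there are a set $V$ of size $2^{d^2}$ and a function $f:\binom V3\to\mathbb F_2^{3d}$ whose sum over the four triples of any 4-set is nonzero.*

*Proof.* Let $F$ be the field of order $2^d$. Since $d^2\le2^d$, we can choose a set $D\subseteq F$ of $d^2$ *positions*, which we order arbitrarily. Let $V=\{0,1\}^D$.

As $|V|=|F|^d$, we can assign to the words $y\in V$ distinct polynomials $P_y$ over $F$ of degree less than $d$. For $y\ne y'$, the set
$$Z(yy')=\{i\in D:P_y(i)=P_{y'}(i)\}$$
has fewer than $d$ elements. We may therefore regard the restriction $x|_{Z(yy')}$ of a word $x$ as an element of $\mathbb F_2^d$, by listing its bits in order and padding with zeros.

For a set $T$ of at least two words, let $\delta(T)\in D$ be the first position at which they do not all agree. We write $T$ with a bar, placing the words with 0 in that position on the left and those with 1 on the right. Every triple $T$ then has exactly one of the forms $xx'|y$ and $x|yy'$. Define $f(T)\in F\times F\times\mathbb F_2^d\cong\mathbb F_2^{3d}$ by
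$$f(T)=\begin{cases}\big(\delta(T),\ P_y(\delta(xx')),\ 0\big)&\text{if }T=xx'|y,\\[3pt]\big(\delta(T),\ 0,\ x|_{Z(yy')}\big)&\text{if }T=x|yy'.\end{cases}\tag{2}$$

Let $Q$ be a 4-set and put $\ell=\delta(Q)$. There are two cases.

*Position $\ell$ separates one word from the other three.* The three triples containing that word have first coordinate $\ell$. The fourth triple has first coordinate $\ell'\ne\ell$. These coordinates sum to $\ell+\ell'\ne0$.

*Position $\ell$ splits $Q$ as $xx'|yy'$.* All four triples have first coordinate $\ell$. With $i=\delta(xx')$ and $Z=Z(yy')$, their labels sum to
$$\big(0,\ P_y(i)+P_{y'}(i),\ x|_Z+x'|_Z\big).$$
If $i\notin Z$, the second coordinate is nonzero. If $i\in Z$, the third is nonzero, because $x$ and $x'$ differ at $i$. $\square$

**Proof of (a).** Take $V$ and $f$ from Lemma 3, and let $A=\mathbb F_2^{3d}$. Then
$$4|A|\ln|V|\le4d^2\,8^d\le32^d\le n,$$
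so Lemma 2 gives a colouring with no blue $S_n^{(3)}$. If there were a red $K_4^{(3)}$, we could sum (1) over its four triples. The left side would be zero, since each pair occurs twice. The right side would be nonzero, by Lemma 3. $\square$

## 3. The upper bounds

Let $R(j,n)=R(n,j)$ be the usual graph Ramsey number. The Erdős–Szekeres bound [5] gives
$$R(j,n)\le\binom{n+j-2}{j-1}\le n^{j-1}.\tag{3}$$
The *link* of a vertex $u$ is the graph on the other vertices in which $vw$ is an edge when $uvw$ is red. If there is no blue $S_n^{(3)}$, then no link has an independent set of size $n$.

**Proof of (b).** Put $a=\lceil(4n)^{1/3}\rceil\ge3$, so that $k=a^2$ and $ak\ge4n$. Suppose that a colouring on $n^{3k}$ vertices has no red $K_4^{(3)}$ and no blue $S_n^{(3)}$.

*Step 1: find $a$ edge-disjoint graphs.* Fix a set $W$ of $n^{a-1}$ vertices. By (3), the link of each $x\notin W$ has a clique of size $a$ inside $W$. There are at least $n^{3k-a}$ such vertices $x$, and at most $n^{k-a}$ subsets of $W$ of size $a$. So some $a$-set $Y\subseteq W$ is a clique in the link of every vertex of a set $X$, where $X$ is disjoint from $W$ and has size $m=n^{2k}$.

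For $y\in Y$, let $G_y$ be the link of $y$ restricted to $X$. These graphs are edge-disjoint, since a common edge $xx'$ of $G_y$ and $G_{y'}$ would make $xx'yy'$ a red $K_4^{(3)}$. None of them has an independent $n$-set. Hence none has an $n$-clique, because a clique in one is independent in the others.

*Step 2: each graph has too many edges.* Fix $G=G_y$. Let $U\subseteq X$ have size at least $m/2$, and let $I$ be a maximum independent set of $G[U]$. Since $|I|<n$, there are at most $n^{k-1}$ sets $J\subseteq I$ with $|J|<k$.

For such a $J$, consider the vertices of $U\setminus I$ whose neighbourhood in $I$ is exactly $J$. They contain no independent $k$-set, as exchanging $J$ for that set would enlarge $I$. They also contain no $n$-clique, so by (3) there are fewer than $n^{k-1}$ of them. Thus at least
$$m/2-n-n^{2k-2}\ge m/4$$
vertices of $U\setminus I$ have at least $k$ neighbours in $I$.

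Deleting $I$ from $U$ therefore removes fewer than $n$ vertices and at least $km/4$ edges. Start with $U=X$ and repeat while $|U|\ge m/2$. There are at least $m/(2n)$ rounds, so $G$ has at least $km^2/(8n)$ edges.

The $a$ edge-disjoint graphs $G_y$ now have at least $akm^2/(8n)\ge m^2/2>\binom m2$ edges in total, a contradiction. $\square$

**Proof of the upper bound in (c).** Suppose that a colouring on $s^{sn}$ vertices has no red $K_s^{(3)}$ and no blue $S_n^{(3)}$. We maintain disjoint vertex sets $K$, $U$ and $B_v$ (for $v\in K$) with two properties:

1. Every triple in $K\cup U$ with at least two vertices in $K$ is red.
2. For $v\in K$, the triple $vbw$ is blue for all distinct $b\in B_v$ and $w\in B_v\cup U$.

These imply $|K|\le s-1$ and $|B_v|\le n-1$. So $K$ and the sets $B_v$ together contain at most $(s-1)n$ vertices.

Initially $K$ is empty and $U$ is the whole vertex set. In each step, pick $u\in U$. Every $w\in U\setminus\{u\}$ satisfies at least one of the following $|K|+1\le s$ conditions: $vuw$ is red for all $v\in K$, or $vuw$ is blue for a specified $v\in K$. Choose the most common condition and replace $U$ by the set of $w$ satisfying it. In the red case, add $u$ to $K$ and set $B_u=\varnothing$. In the blue case, add $u$ to $B_v$. Both properties are preserved.

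If $|U|\ge s^j$ before a step, with $j\ge1$, then $|U|\ge\lceil(s^j-1)/s\rceil=s^{j-1}$ after it. We can therefore perform $sn$ steps. These place $sn>(s-1)n$ vertices in $K$ and the sets $B_v$, a contradiction. $\square$

This completes the proof of Theorem 1.

## 4. A stronger lower bound

The grid graph on $V\times V$ joins two points when they agree in exactly one coordinate. In an edge-colouring of this graph, a rectangle $\{x,x'\}\times\{y,y'\}$ is *alternating* if its two horizontal edges have the same colour and its two vertical edges have the same colour. Shelah's grid Ramsey number $G(q)$ is the least $|V|$ for which every $q$-colouring has an alternating rectangle.

The authors of [1] noted the resemblance between this problem and theirs, but found no nontrivial connection. Lemma 2 provides one.

**Theorem 4.** *If $q\ge2$ is a power of two and $n\ge4q^4$, then*
$$r(K_4^{(3)},S_n^{(3)})\ge\min\{G(q),2^q\}.$$

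*Proof.* Let $F$ be the field of order $q$, ordered arbitrarily. Choose $V\subseteq\{0,1\}^F$ of size $\min\{G(q),2^q\}-1$. Colour the grid graph on $V\times V$ by elements of $F$ so that no rectangle is alternating. Write $g(xx',y)$ for the colour of the edge joining $(x,y)$ to $(x',y)$, and $h(x,yy')$ for the colour of the edge joining $(x,y)$ to $(x,y')$. In place of (2), define $f:\binom V3\to F^3$ by
$$f(T)=\begin{cases}\big(\delta(T),\ g(xx',y),\ 0\big)&\text{if }T=xx'|y,\\[3pt]\big(\delta(T),\ 0,\ h(x,yy')\big)&\text{if }T=x|yy'.\end{cases}$$

If a 4-set splits into three words and one, its first coordinates have nonzero sum, exactly as in Lemma 3. If it splits as $xx'|yy'$, its labels sum to
$$\big(0,\ g(xx',y)+g(xx',y'),\ h(x,yy')+h(x',yy')\big).$$
This is nonzero because the rectangle is not alternating. Finally, $4|F|^3\ln|V|\le4q^4\le n$. As in the proof of (a), Lemma 2 gives a colouring of the triples of $V$ with no red $K_4^{(3)}$ and no blue $S_n^{(3)}$. $\square$

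Conlon, Fox, Lee and Sudakov [2, Theorem 1.2] proved that $G(q)>2^{c(\log q)^{5/2}/\sqrt{\log\log q}}$ for some $c>0$ and all large $q$. Taking $q$ to be the largest power of two with $4q^4\le n$ gives the following.

**Corollary 5.** *There is $c>0$ such that, for all large $n$,*
$$r(K_4^{(3)},S_n^{(3)})\ge2^{c(\log n)^{5/2}/\sqrt{\log\log n}}.$$

## References

[1] D. Conlon, J. Fox, X. He, D. Mubayi, A. Suk and J. Verstraëte, Hypergraph Ramsey numbers of cliques versus stars, *Random Structures Algorithms* 63 (2023), 610–623. arXiv:2210.03545.

[2] D. Conlon, J. Fox, C. Lee and B. Sudakov, On the grid Ramsey problem and related questions, *Int. Math. Res. Not.* (2015). arXiv:1405.6587.

[3] D. Conlon, X. He, J. Nie and L. Post, New bounds for off-diagonal hypergraph Ramsey numbers, arXiv:2610.14829 (2026).

[4] P. Erdős and R. Rado, Combinatorial theorems on classifications of subsets of a given set, *Proc. London Math. Soc.* (3) 2 (1952), 417–439.

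[5] P. Erdős and G. Szekeres, A combinatorial problem in geometry, *Compositio Math.* 2 (1935), 463–470.

[6] P. Erdős and E. Szemerédi, On a Ramsey type theorem, *Period. Math. Hungar.* 2 (1972), 295–299.

[7] J. Fox and X. He, Independent sets in hypergraphs with a forbidden link, *Proc. London Math. Soc.* 123 (2021), 384–409.

[8] X. He, G. Mahabaduge, K. Pothapragada, J. Rooney and J. Seabold, Ramsey numbers of grid graphs, arXiv:2511.01215 (2025).
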